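\documentclass[pre,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exponentially Many Discrete Breathers in Morse Klein--Gordon Lattices:\\ Deflation with a Convergence Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deflation has been used to compute 21 multibreather families of the Morse Klein--Gordon chain at frequency $\omega=0.8$ and coupling $C=0.05$. That search can fail, and it can return symmetric copies of known solutions. Here we prove that, at the same parameters, the chain has at least $2.59^N$ exact time-periodic solutions localized on any $N$ consecutive sites, each connected to the anti-continuum limit. For $C\le0.03$, all $3^N$ patterns of that limit occur. The proof identifies hyperplanes in Fourier space that separate these solutions. Placing the poles of the deflated residual on the hyperplanes gives a method that reaches a breather with the requested pattern from almost every initial guess in an explicit box, and never repeats a solution up to symmetry. Corresponding results hold in every lattice dimension.
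\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. They occur in settings that range from optical waveguides and Josephson ladders~\cite{Flach,Aubry} to models of DNA~\cite{Peyrard}, where the Morse potential is the standard choice. MacKay and Aubry~\cite{MA} proved that patterns of excited and resting oscillators persist when a weak coupling is switched on; see also~\cite{PS}. How far a given pattern persists is usually determined by numerical continuation~\cite{Marin}.

Deflation~\cite{Farrell} explores the solution set in another way. It multiplies the residual by a factor that is singular at the known solutions, and then restarts the solver. Martin-Vergara, Cuevas-Maraver, Farrell, Villatoro and Kevrekidis~\cite{MV} adapted this idea to breathers. For the Morse chain with $\omega=0.8$ and $C=0.05$ they obtained 21 multibreather families, 13 of them by perturbing a core of 13 sites. Their results are numerical and concern a Fourier truncation. A deflated solve need not converge, and symmetric duplicates are discarded afterwards. They leave open the automatic removal of such duplicates (cf.~\cite{Chara} for steady states of continuum models) and the extension to higher dimensions.

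To our knowledge, no existence theorem covers such multibreathers at these parameters. The coupling threshold in~\cite{MA,PS} is not evaluated. Other proofs concern hard potentials~\cite{AKK} or small amplitudes~\cite{BPP}. Arioli and Koch~\cite{AK} validate individual breathers by computer and construct solutions close to sums of them, for polynomial potentials. Parker et al.~\cite{Parker} join well-separated copies of a breather whose existence is assumed, for a Fourier truncation with an even potential. Explicit thresholds are available when the problem reduces to a planar map, as for the standard map~\cite{AA} and for standing waves of the discrete nonlinear Schr\"odinger equation~\cite{Qin}. The Morse chain has no such reduction.

In this work we prove that every pattern avoiding two types of triples is realized for all $C\le0.05$, and that every pattern is realized for $C\le0.03$. Excited sites may be adjacent. At $C=0.05$, a core of 13 sites supports at least $47\,918$ breathers, no two of which are related by a symmetry. We also give a modified residual that is guaranteed to lead to a breather with each of these patterns.

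The topological tools are classical. Sign conditions on the faces of a box go back to Miranda~\cite{Miranda} and were applied to boxes of Fourier coefficients in~\cite{ZM}. Our path-following argument is the probability-one homotopy of Chow, Mallet-Paret and Yorke~\cite{CMY}, which has also been applied to box-constrained problems~\cite{BW}. The new ingredient is a set of estimates for the Morse lattice that does not expand about the uncoupled breather. No simulations are used; the decimals below come from evaluating elementary functions and Bessel series.

Section II introduces the model and the deflated residual. Section III states and proves the results. Section IV discusses their limitations and some open questions.

\section{Theoretical and Computational Setup}

We consider the Klein--Gordon lattice
\begin{equation}\label{eq:KG}
\ddot u_n+V'(u_n)-C\sum_{j\sim n}(u_j-u_n)=0,\qquad V(u)=\tfrac12(e^{-u}-1)^2,\qquad n\in\Lambda ,
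\end{equation}
where the sum runs over the $2d$ nearest neighbors. The set $\Lambda$ is either a periodic box with sides at least three, or any subset of $\mathbb Z^d$, with $u_j=0$ outside it. Throughout,
\[
\omega=0.8,\qquad \kappa=2dC\in[0,0.1],\qquad g_n=C\sum_{j\sim n}u_j .
\]
The parameters of~\cite{MV} are $d=1$ and $\kappa=0.1$.

Let $\theta=\omega t$ and $c_k=\cos k\theta$, and let $\av{\cdot}$ denote the average over a period. We look for time-reversible solutions
\[
u_n=\sum_{k\ge0}a_{k,n}c_k,\qquad m_n:=a_{0,n},\qquad a_n:=a_{1,n}.
\]
At $\kappa=0$ each oscillator has exactly three such solutions, since its frequency decreases from $1$ with the energy and $2\omega>1$. They are $0$ and $\ln[(1\pm0.6\,c_1)/0.64]$, with first harmonics $0$ and $\pm2/3$. An anti-continuum configuration is therefore described by a \emph{code} $\sigma:\Lambda\to\{0,\pm1\}$, which we extend by zero outside $\Lambda$.

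We call $\sigma$ \emph{balanced} if, for every $n\in\Lambda$ and every $s=\pm1$ with $\sigma_n\ne-s$, at most $d$ neighbors of $n$ carry the symbol $s$. For the chain, this only forbids the triples $(s,s,s)$ and $(s,0,s)$. The pair $(\sigma,\kappa)$ is \emph{admissible} if $\kappa\le0.06$, or if $\kappa\le0.1$ and $\sigma$ is balanced.

The \emph{cell} $\mathcal B_\sigma$ is the product of intervals
\begin{equation}\label{eq:cell}
0\le m_n\le2.5,\qquad
\begin{cases}|a_n|\le0.3,&\sigma_n=0,\\ 0.3\le\sigma_na_n\le1.112,&\sigma_n\neq0,\end{cases}
\qquad |a_{k,n}|\le\frac{1.085}{k^2}\quad(k\ge2),
\end{equation}
with the product topology. Different cells meet only on the \emph{walls} $|a_n|=0.3$. In a cell, the harmonics $k\ge2$ contribute less than $0.7$ to $|u_n|$, so $|u_n-m_n|<1.812$.

It is convenient to modify the force at large displacements. Fix a smooth nondecreasing $\phi$ with $\phi(u)=u$ for $u\le2.62$ and $\phi(u)\le\min(u,2.65)$, and put $f(u)=V'(u)+\kappa\phi(u)$. All solutions found below satisfy $u_n<2.62$, so they are unaffected. The residual is
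\begin{equation}\label{eq:F}
F_{k,n}=-k^2\omega^2a_{k,n}+\mathcal F_{k,n}-g_{k,n},
\end{equation}
where $\mathcal F_{k,n}$ and $g_{k,n}$ are the cosine coefficients of $f(u_n)$ and $g_n$. The \emph{truncated} system keeps $k\le K$ and computes these coefficients from $2K+1$ equispaced times, as in~\cite{MV}.

Write $i=(k,n)$, and let $[a_i^-,a_i^+]$ be the corresponding interval in \eqref{eq:cell}. Set $\epsilon_i=1$ if $k=0$, or if $k=1$ and $\sigma_n=0$. Set $\epsilon_i=-1$ otherwise. Given an initial guess $\mathbf a^0$ inside the truncated cell, we define the deflated residual
\begin{equation}\label{eq:G}
G_i(\mathbf a,\mu)=F_i(\mathbf a)+\mu\,\epsilon_i\,\frac{a_i-a_i^0}{(a_i-a_i^-)(a_i^+-a_i)},\qquad\mu>0 .
\end{equation}
The operators of~\cite{Farrell,MV} are multiplicative, and their poles are built from the known solutions. The singular term in \eqref{eq:G} is additive, as in barrier methods, and its poles lie on the faces of the cell. It removes all solutions with other codes at once, and its cost does not grow with the number of solutions already found. We follow the zeros of $\mathbf G$ from $\mu=\infty$, where $\mathbf a=\mathbf a^0$, to $\mu=0$.

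\section{Analytical Results}

Our first result concerns the lattice without truncation.

\begin{theorem}\label{th:1}
Let $(\sigma,\kappa)$ be admissible. Then $\mathbf F$ has a zero in $\mathcal B_\sigma$. Every such zero solves \eqref{eq:KG}, lies on no wall, and satisfies
\begin{equation}\label{eq:decay}
\max_t|u_n(t)|\le c\,(10/11)^{\operatorname{dist}(n,\operatorname{supp}\sigma)}
\end{equation}
with an absolute constant $c$. Moreover, a connected set of solutions in $[0,\kappa]\times\mathcal B_\sigma$ joins the anti-continuum configuration $\sigma$ to the coupling $\kappa$.
\end{theorem}

The second result shows that these solutions can be reached without an approximation of their profile.

\begin{theorem}\label{th:2}
There is a $K_0$, depending only on $d$, with the following property. Let $\Lambda$ be finite, $(\sigma,\kappa)$ admissible and $K\ge K_0$. For almost every $\mathbf a^0$ in the truncated cell, the zeros of $\mathbf G$ include a smooth curve that starts at $\mathbf a^0$ and along which $\mu\to0$. Every limit point of this curve solves the truncated Morse system and lies in no other cell. As $K\to\infty$, these solutions accumulate only at solutions described by Theorem~\ref{th:1}.
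\end{theorem}

Suppose that two of these solutions, with nonzero codes, are related by a lattice symmetry and a time shift. Both are even in $t$ and have a nonzero first harmonic at some site, so the shift is a multiple of half a period. Their codes then agree up to the lattice symmetry and an overall sign. Hence, with probability one, every pass of Algorithm~\ref{alg} succeeds and gives a solution inequivalent to all the earlier ones.

\begin{algorithm}[H]
\begin{algorithmic}
\For{one nonzero admissible $\sigma$ in each class modulo lattice symmetries and $\sigma\mapsto-\sigma$}
\State draw $\mathbf a^0$ uniformly from the truncated cell;
\State follow $\mathbf G=0$ by arclength from $\mu=\infty$ to $\mu=0$;
\State record a limit point.
\EndFor
\end{algorithmic}
\caption{Deflation by walls.}\label{alg}
\end{algorithm}

\begin{corollary}
Count the solutions on $\mathbb Z^d$, including zero, whose codes are supported in a given set of $N$ sites. There are at least $3^N$ if $C\le0.03/d$, and at least $2^N$ if $C\le0.05/d$. For $d=1$, $C\le0.05$ and consecutive sites, there are at least $W_N\ge2.59^N$, where
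\[
W_N=2W_{N-1}+W_{N-2}+W_{N-3}+W_{N-4},\qquad (W_0,\dots,W_3)=(1,3,9,23).
\]
At least $(W_N-W_{N-1})/4$ of these are pairwise inequivalent breathers.
\end{corollary}

\begin{proof}
The first bound is immediate from Theorem~\ref{th:1}. For the second, allow only the symbols $0$ and $(-1)^{\sum_l\lfloor n_l/2\rfloor}$ at site $n$. Two opposite neighbors of a site then never share a nonzero symbol, so all these codes are balanced.

For the chain, let $x,y,z,v$ count the balanced continuations of a given length after the pairs $(0,0)$, $(0,s)$, $(s,0)$, $(s,s)$. The pair $(-s,s)$ has the same continuations as $(0,s)$. Increasing the length by one maps $(x,y,z,v)$ to $(x+2y,\,y+z+v,\,x+y,\,y+z)$. This map has characteristic polynomial $\lambda^4-2\lambda^3-\lambda^2-\lambda-1$, which gives the recurrence for $W_N=x$. The polynomial is negative at $2.59$, so $W_N\ge2.59^N$ by induction. Finally, $W_N-W_{N-1}$ words begin with a nonzero symbol, and each symmetry class contains at most four of them.
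\end{proof}

For example, $W_{12}=120\,393$ and $W_{13}=312\,065$, which gives the number $47\,918$ quoted above.

We turn to the proofs of the theorems. Call $\mathbf a\in\mathcal B_\sigma$ a \emph{constrained zero} if, for every $i$,
\begin{equation}\label{eq:VI}
\epsilon_iF_i\ge0\ \text{ if }a_i=a_i^-,\qquad F_i=0\ \text{ if }a_i^-<a_i<a_i^+,\qquad \epsilon_iF_i\le0\ \text{ if }a_i=a_i^+ .
\end{equation}
Constrained zeros exist for topological reasons. The task is to show that they are true zeros. In Lemmas~\ref{l:1}--\ref{l:4} we fix a constrained zero and drop the site index, so that $g_k$ means $g_{k,n}$. The cell gives $0\le g_0\le2.5\kappa$, $|g_2|\le0.027125$ and $|g_k|\le0.0121$ for $k\ge3$.

We need three elementary bounds on the force:
\begin{equation}\label{eq:f}
f\le M:=\tfrac14+\tfrac56\kappa,\qquad
f(u)\le\min\{(1+\kappa)u,\ (\tfrac{15}8+\kappa)u+0.106\},\qquad
f(u)>2.5\kappa\ \text{ for }u\ge0.5 .
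\end{equation}
The first is affine in $\kappa$, so it suffices to check the two ends. At $\kappa=0$ it reads $V'=e^{-u}-e^{-2u}\le1/4$. At $\kappa=0.1$, the only local maximum of $V'+u/10$ is at $e^{-u}=(1+\sqrt{0.2})/4$ and is below $0.3326$; also $V'(2.62)+0.265<1/3$. The second bound comes from the tangents to $V'$ at $0$ and $-\ln(5/4)$, since $V'$ is concave up to $\ln4$ and decreasing afterwards. For the third, $V'$ exceeds $0.2$, $0.125$ and $0.06$ on $[0.5,1.25]$, $[1.25,1.9]$ and $[1.9,2.5]$, respectively, and is positive beyond.

\begin{lemma}\label{l:1}
At every site, $F_k=0$ for $k\ne1$, and $|a|\le2m+0.445$. If $|a|\ne0.3$, then $F_1=0$ and $\omega^2|a|\le2M+0.445\kappa$. If $|a|=0.3$, then $aF_1\le0$. The same holds for the truncated system.
\end{lemma}

\begin{proof}
If $m=2.5$, then $u>0.5$ and \eqref{eq:f} gives $F_0>0$, contrary to \eqref{eq:VI}. If $m=0$, then \eqref{eq:f} gives $F_0\le0$, so $F_0=0$. Thus $\av{f(u)}=g_0$ in all cases.

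The function $\nu=M-f(u)$ is nonnegative, so $|\mathcal F_k|\le2\av\nu=2(M-g_0)$ for $k\ge1$. For $k\ge2$ this gives $|\mathcal F_k-g_k|<0.694<1.085\,\omega^2$. At either end of the interval we would have $a_kF_k<0$, which \eqref{eq:VI} forbids. Hence $F_k=0$.

Put $\beta=15/8+\kappa$ and $\tilde\nu=\beta u+0.106-f(u)\ge0$. Since $\tilde\nu-\nu-\beta u$ is constant,
\[
\beta|a|\le2\av{\nu+\tilde\nu}\le2(M+0.106+\beta m).
\]
Therefore $|a|-2m\le(2M+0.212)/\beta<0.445$. Applied to the neighbors, this gives $|g_1|\le2g_0+0.445\kappa$, and so
\[
|\mathcal F_1-g_1|\le2M+0.445\kappa<1.112\,\omega^2 .
\]
This excludes $|a|=1.112$ as before, and the remaining claims follow from \eqref{eq:VI}. The argument also applies to the average over $2K+1$ equispaced times, which is positive and is exact on trigonometric polynomials of degree at most $2K$.
\end{proof}

Only the walls remain. Set $D=g_0-\kappa m$, and consider a site with $|a|\le0.3$. A half-period shift of the whole configuration replaces $\sigma$ by $-\sigma$ and preserves admissibility, so we may assume $a\le0$. Write
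\[
u=m-w,\qquad w=\alpha c_1+h,\qquad \alpha=|a|,\qquad h=\sum_{k\ge2}b_kc_k,\qquad b=|b_2|,\qquad\eta=\sup_{k\ge3}\frac{k^2|b_k|}{9}.
\]
Summing the series gives
\begin{equation}\label{eq:h}
|h|\le\min(0.7,\ b+3.56\eta),\qquad\av{h^2}\le\min\big(0.04846,\ \tfrac12(b^2+1.61\eta^2)\big).
\end{equation}
In particular $|w|\le1$. If $m\ge1.5$, then $u\ge0.5$, and \eqref{eq:f} contradicts $\av f=g_0$. So $m<1.5$, $\phi(u)=u$ and $D=\av{V'(u)}$.

Let $Y=e^{-m}$ and $P(w)=-V'(m-w)=Y^2e^{2w}-Ye^w$. We use the two Taylor remainders
\[
\mathcal N=P(w)-P(0)-P'(0)w,\qquad R=P(w)-P(\alpha c_1)-P'(\alpha c_1)h,\qquad r=\av R .
\]
In terms of the modified Bessel functions $I_j$, set
\[
p_j=\av{P(\alpha c_1)c_j}=Y^2I_j(2\alpha)-YI_j(\alpha),\qquad
q_j=\av{P'(\alpha c_1)c_j}=2Y^2I_j(2\alpha)-YI_j(\alpha),
\]
and $Q=\sum_{j\ge1}q_j=(P'(\alpha)-q_0)/2$. For $Y\ge1/2$, their power series show that these numbers are nondecreasing in $\alpha$ and $Y$, and that all but $p_0$ are nonnegative. Table~\ref{tab:1} lists the values needed. With $b_0=b_1=0$, the equations $F_k=0$ for $k\neq1$ become
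\begin{align}
-D&=p_0+\sum_{k\ge2}q_kb_k+r,\label{eq:mean}\\
(k^2\omega^2-\kappa-q_0)b_k&=g_k+2p_k+\sum_{j\ge1}q_j(b_{k+j}+b_{|k-j|})+2\av{Rc_k},\qquad k\ge2.\label{eq:harm}
\end{align}

\begin{table}[!htb]
\caption{Values at $\alpha=0.3$, rounded to five decimals.}\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$m$&$p_0$&$2p_2$&$2p_3$&$q_0$&$q_1$&$q_2$&$q_3$&$Q$\\\hline
0.05&$0.01537$&0.06234&0.00725&1.00349&0.42341&0.07312&0.00779&0.50496\\
0.16&$-0.07844$&0.04802&0.00572&0.71455&0.32633&0.05768&0.00620&0.39072
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{lemma}\label{l:2}
Let $|a|\le0.3$. If $m\ge0.16$, then $D>\max\{0.05,\,(0.8-m)/10\}$. If $m<0.16$, then $b\le0.09$ and $\eta\le0.024$. If $0.05\le m<0.16$, then also $r<0.014$.
\end{lemma}

\begin{proof}
\emph{The range $0.38\le m<1.5$.} Let $E(x)=e^x-1-x$. For any $m\ge0$,
\begin{equation}\label{eq:N}
\mathcal N\le Y^2[E(2w)-E(w)]\le Y^2[E(2)-E(1)]w^2\le3.671\,Y^2w^2 .
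\end{equation}
Since $\av{w^2}<0.0935$, we obtain $D=V'(m)-\av{\mathcal N}\ge Y-1.344Y^2$. In this range the last expression exceeds $0.055$, as required.

\emph{An inequality for $r$.} From now on $m\le0.38$. Then $Ye^x>1/4$ for $|x|\le1$, so $P$ is convex there and $\mathcal N,R\ge0$. Suppose that $m\ge m_*$, where $m_*$ is $0.05$ or $0.16$, and put $\bar y=e^{0.3-m_*}$. With $y=Ye^{\alpha c_1}\in[1/2,\bar y]$, we have $R=\sum_{j\ge2}(2^jy^2-y)h^j/j!$. Hence, if $|h|\le s$,
\begin{equation}\label{eq:R}
0\le R\le(y/\bar y)^2\rho(s)\,h^2,\qquad\rho(s)=\frac{\bar y^2E(2s)-\bar yE(s)}{s^2}.
\end{equation}
In particular,
\[
r\le\Psi(b,\eta):=\tfrac12\rho(b+3.56\eta)\,(b^2+1.61\eta^2).
\]
In \eqref{eq:harm} we use $|\av{Rc_k}|\le r$. For $k=2$, the term $g_2$ and the terms $q_jb_{j-2}$, $j\ge4$, total at most $0.0273$ in modulus. For $k\ge3$, we use $|b_{k+j}|\le9\eta/16$, $|b_{|k-j|}|\le b+\eta$ and $k^2\omega^2-\kappa-q_0\ge(k^2/9)(5.66-q_0)$. Also, $p_k\le I_4(0.6)<0.0004$ for $k\ge4$. Thus, with the entries of Table~\ref{tab:1} at $m_*$,
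\begin{equation}\label{eq:lin}
(2.46-q_0)\,b\le2p_2+0.0273+Q\eta+2r,\qquad
(5.66-q_0-\tfrac{25}{16}Q)\,\eta\le2p_3+0.0121+Qb+2r .
\end{equation}
Solving these two inequalities gives
\begin{equation}\label{eq:sol}
\begin{aligned}
b&\le0.0664+1.63r,&\eta&\le0.0137+0.73r&&(m_*=0.05),\\
b&\le0.0451+1.28r,&\eta&\le0.0082+0.58r&&(m_*=0.16).
\end{aligned}
\end{equation}
Let $\psi(r)$ be $\Psi$ evaluated at these bounds, so that $r\le\psi(r)$. The function $\psi$ is convex, because its Taylor coefficients are nonnegative. So if $r_1<r_2$, $\psi(r_1)<r_1$ and $\psi(r_2)<r_2$, then $r\le r_2$ implies $r<r_1$.

\emph{The range $0.16\le m\le0.38$.} Take $m_*=0.16$. By \eqref{eq:h}, $r\le0.04846\,\rho(0.7)<0.181$. Since $\psi(0.181)<0.179$ and $\psi(0.004)<0.0031$, we get $r<0.004$ and $b,\eta<0.051$. Now \eqref{eq:mean} gives
\[
D\ge0.0784-0.0644\times0.051-0.004>0.07,
\]
which suffices.

\emph{The range $m<0.16$.} The equations for $k\ge2$ can also be written as $(k^2\omega^2-\kappa-V''(m))b_k=g_k+2\av{\mathcal Nc_k}$. Moreover, $\av{\mathcal N}=V'(m)-D\le V'(m)+m/10$. Hence
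\[
b\le\frac{2V'(m)+m/5+0.0272}{2.46-V''(m)},\qquad
\eta\le\frac{2V'(m)+m/5+0.0121}{5.66-V''(m)} .
\]
Both quotients increase on $[0,0.16]$: the numerators are below $0.32$ and have slope at least $1.4$, while the denominators are at least $1.46$ and have slope at most $3$. For $m\le0.05$ they give $b\le0.082$ and $\eta\le0.024$.

For $0.05\le m<0.16$ they give $b\le0.168$ and $\eta\le0.059$. Take $m_*=0.05$. Both $r$ and $\psi(0.061)$ are at most $\Psi(0.168,0.059)<0.061$, and $\psi(0.014)<0.0136$. So $r<0.014$, and \eqref{eq:sol} completes the proof.
\end{proof}

The mean displacement of an excited site softens its neighbors. The next lemma limits this effect.

\begin{lemma}\label{l:3}
At every site, $m\le0.51+2.9\kappa\le0.8$. If $|a|\le0.3$, then $m<0.16$.
\end{lemma}

\begin{proof}
We claim that $m>0.51+2.9\kappa$ implies $D>0.05$. The latter is impossible for $\kappa=0$. For $\kappa>0$ it yields a neighbor whose mean exceeds $m+0.5$, and repeating the step contradicts $m\le2.5$. The claim therefore proves the first assertion. The second follows from Lemma~\ref{l:2}, because then $D\le(0.8-m)/10$.

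For $|a|\le0.3$ the claim is part of Lemma~\ref{l:2}. For $|a|>0.3$, Lemma~\ref{l:1} gives $\ddot u=\nu-M+g$. With $\tau=\pi/\omega$, this means
\begin{equation}\label{eq:green}
m-u(\theta)=\av{\Gamma(\theta-\cdot)\,\nu}+\sum_{k\ge1}\frac{g_kc_k}{k^2\omega^2},\qquad
\Gamma(\theta)=\sum_{k\ge1}\frac{2c_k}{k^2\omega^2}=\tau^2\Big[\tfrac12\Big(1-\frac{|\theta|}\pi\Big)^2-\tfrac16\Big]\quad(|\theta|\le\pi).
\end{equation}
Choose $\delta\in[0,1]$ with $\ell:=\Gamma(\pi\delta)\ge0$, and put $T=\av{(\Gamma-\ell)_+}=\tau^2\delta^2(\frac12-\frac\delta3)$. The first term in \eqref{eq:green} is at most $\ell(M-g_0)+T\max\nu$. Since $|g_1|\le\min(1.112\kappa,\,0.445\kappa+2g_0)$ and $|g_k|\le1.085\kappa/k^2$ for $k\ge2$,
\[
\sum_{k\ge1}\frac{|g_k|}{k^2\omega^2}-\ell g_0\le\kappa\gamma,\qquad\gamma=\max(0.835,\ 1.878-0.3335\,\ell).
\]

Suppose first that $\min u=-L\le0$. Then $\max\nu=M+e^{2L}-e^L+\kappa L$, and
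\[
m\le\Phi:=\ell M+\kappa\gamma-L+T\,(M+e^{2L}-e^L+\kappa L).
\]
Choose $\delta$ according to Table~\ref{tab:2}. Since $\Phi$ is convex in $L$, and decreasing in the last row, the table shows that $\Phi<0.8$ at $\kappa=0.1$. In every row $\partial_\kappa\Phi\ge\frac56(\ell+T)+\gamma>2.9$. Hence $m\le0.51+2.9\kappa$ in this case.

Suppose next that $\min u>0$, so that $0\le\nu\le M$. We have $\av{\Gamma_+}=\av{\Gamma_-}<0.99$, so \eqref{eq:green} gives $|u-m|\le0.99M+1.878\kappa\le0.25+2.71\kappa$. By \eqref{eq:f}, $\min u<0.5$. If $m>0.51+2.9\kappa$, it follows that $0.26<u<1.55$. Then $D=\av{V'(u)}>0.16$, which proves the claim.
\end{proof}

\begin{table}[!htb]
\caption{Choice of $\delta$ in Lemma~\ref{l:3}. The last column bounds $\Phi$ at $\kappa=0.1$ at the finite ends of each range.}\label{tab:2}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Range of $L$&$\delta$&$\ell$&$T$&$\gamma$&Bounds on $\Phi$\\\hline
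$[0,0.45]$&0.29&1.3167&0.5231&1.4389&0.758,\ 0.798\\
$[0.45,0.6]$&0.19&2.4887&0.2431&1.0480&0.794,\ 0.795\\
$[0.6,1]$&0.13&3.2660&0.1190&0.835&0.798,\ 0.780\\
$[1,\infty)$&0&5.1404&0&0.835&0.798
\end{tabular}
\end{ruledtabular}
\end{table}

Admissibility enters only in the following lemma.

\begin{lemma}\label{l:4}
If $(\sigma,\kappa)$ is admissible, no constrained zero lies on a wall.
\end{lemma}

\begin{proof}
Suppose that $a=-0.3$ at some site, so that $m<0.16$ there. We show that $F_1<0$, contrary to Lemma~\ref{l:1}.

We have $\sum_{k\ge2}q_k<0.091$, as one sees by evaluating at $Y=1$. If $m\le0.05$, then \eqref{eq:mean} gives $r\le0.005-0.0153+0.091\times0.09<0$, which is impossible. Thus $0.05<m<0.16$, and the $p_j$ and $q_j$ lie between the two rows of Table~\ref{tab:1}.

Take $m_*=0.05$. Lemma~\ref{l:2} gives $|h|\le0.176$, and $\rho(0.176)<3.04$. Therefore
\[
2r\le3.04(b^2+1.61\eta^2)\le0.274b+0.118\eta .
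\]
The second inequality in \eqref{eq:lin} now yields $\eta\le0.0052+0.21b$. Equation \eqref{eq:harm} with $k=2$ gives
\[
(2.56-\kappa-q_0)\,b_2\ge0.0480-0.0273-0.505\eta-2r\ge0.0174-0.405b .
\]
The factor on the left lies in $[1.456,1.846]$. So $b_2$ is positive, and $0.007<b_2=b\le0.09$.

Next we combine the first harmonic of the force with its mean:
\begin{equation}\label{eq:test}
\av{P(w)(2c_1-0.8)}=2p_1-0.8p_0+\sum_{k\ge2}(q_{k-1}+q_{k+1}-0.8q_k)\,b_k+\av{R\,(2c_1-0.8)} .
\end{equation}
By Table~\ref{tab:1}, the coefficient of $b_2$ is at least $0.274$, and the moduli of the other coefficients sum to at most $0.089$. By \eqref{eq:R}, $0\le R\le3.04\,e^{0.6(c_1-1)}h^2$. Also, $(0.8-2x)e^{0.6(x-1)}\le2.8e^{-1.2}$ on $[-1,1]$. The sum and the last term in \eqref{eq:test} therefore total at least
\[
0.274b-0.089\eta-1.29(b^2+1.61\eta^2).
\]
Replacing $\eta$ by $0.0052+0.21b$ gives a lower bound that is concave in $b$. It exceeds $0.0011$ at $b=0.007$ and at $b=0.09$, hence also in between.

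The leading term is $2p_1-0.8p_0=(0.514713\ldots)Y-(0.246228\ldots)Y^2$, which is concave in $m$ on $[0.05,0.16]$. Its values at the two ends exceed $0.2668$ and $0.2598$. Consequently,
\[
\av{P(w)(2c_1-0.8)}\ge0.271-0.064m .
\]
Now $-F_1=2\av{P(w)c_1}-0.192+0.3\kappa+g_1$ and $\av{P(w)}=\kappa m-g_0$. Let $S$ be the average of $0.8m_j-a_j$ over the neighbors $j$. Then
\begin{equation}\label{eq:wall}
-F_1\ge0.079-0.064m-\kappa\,(S-0.3-0.8m).
\end{equation}

Suppose that $\sigma$ is balanced. The symbol at our site is $0$ or $-1$, so at most half of its neighbors have the symbol $-1$. By Lemma~\ref{l:3}, $0.8m_j-a_j$ is at most $1.752$, $0.428$ and $0.34$ for $\sigma_j=-1$, $0$ and $1$, respectively. Thus $S\le1.09$, and \eqref{eq:wall} gives $-F_1\ge0.016m>0$.

Suppose instead that $\kappa\le0.06$. Lemmas~\ref{l:1} and~\ref{l:3} give $|a_j|\le0.98$ and $m_j\le0.684$, so $S\le1.528$. Then $-F_1\ge0.0053-0.016m>0$.
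\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemmas~\ref{l:1}, \ref{l:3} and~\ref{l:4}, every constrained zero is a zero of $\mathbf F$, avoids the walls, and has $u_n<0.8+1.812<2.62$. It is thus a smooth solution of \eqref{eq:KG}.

The constrained zeros are the fixed points of the map that sends $a_i$ to the point of $[a_i^-,a_i^+]$ nearest to $a_i-\epsilon_iF_i$. This self-map of $\mathcal B_\sigma$ is jointly continuous in $\mathbf a$ and the coupling. After a rescaling of coordinates, $\mathcal B_\sigma$ is a compact convex subset of a Hilbert space. We apply the Leray--Schauder--Browder theorem~\cite{LS,Browder}: for a continuous family of self-maps of such a set, indexed by a compact interval, the set of fixed points has a connected subset that meets both ends of the interval. Here $(\sigma,\kappa')$ is admissible for all $\kappa'\le\kappa$, and at $\kappa'=0$ the only solution in the cell is the configuration $\sigma$. This proves everything except \eqref{eq:decay}.

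Consider a site with $\sigma_n=0$ and $m\ge0.09$. There $-p_0>0.0224$, so \eqref{eq:mean} and Lemma~\ref{l:2} give $D>0.0224-0.0068-0.014>0.001$. Some neighbor therefore has mean greater than $m+0.01$. Since $m<0.16$ outside $\operatorname{supp}\sigma$, we conclude that $m<0.09$ at distance at least $8$ from the support.

At such a site, let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\mathcal L=-\partial_t^2-V''(u)$ on odd periodic functions. On the range of $u$, the function $V''$ is convex and decreasing. Since $2\av{u\sin^2\theta}=m+b_2/2\le0.135$, the test function $\sin\theta$ and Jensen's inequality give
\[
\lambda_1\le0.64-V''(0.135)<-0.01 .
\]
Next, $u\ge-0.176-\alpha c_1$. Bounding $V''$ by its chord on $[-0.476,0.124]$ gives $V''(u)\le2.125+\xi c_1$ with $0\le\xi\le1.45$. For $v=\sum_{k\ge2}v_k\sin k\theta$, it follows that
\[
2\av{v\mathcal Lv}\ge\sum_{k\ge2}\big[(0.64k^2-2.125)v_k^2-1.45|v_kv_{k+1}|\big]\ge0.235\sum_{k\ge2}v_k^2,
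\]
where we used $1.45|xy|\le0.2x^2+2.63y^2$. Hence $\lambda_2\ge0.235$, and $\kappa$ is at distance at least $\kappa+0.01$ from the spectrum of $\mathcal L$.

Differentiating \eqref{eq:KG} gives $(\mathcal L-\kappa)\dot u_n=-\dot g_n$. In the $L^2$ norm, therefore,
\[
\|\dot u_n\|\le\frac{\kappa}{\kappa+0.01}\max_{j\sim n}\|\dot u_j\|\le\frac{10}{11}\max_{j\sim n}\|\dot u_j\| .
\]
Let $X_l$ and $Z_l$ be the suprema of $\|\dot u_n\|$ and $m_n$ over the sites at distance at least $l$ from the support. Both are uniformly bounded by \eqref{eq:cell}, and $X_l\le\frac{10}{11}X_{l-1}$ for $l\ge8$. The mean satisfies $V'(m)+\kappa m=g_0+\av{\mathcal N}$, with $V'(m)\ge m/2$. So \eqref{eq:N} gives $Z_l\le Z_{l-1}/6+c'X_l^2$ with an absolute constant $c'$. Since $|u_n-m_n|$ is bounded by a constant times $\|\dot u_n\|$, the two recursions imply \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
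We first show that, for large $K$, constrained zeros of admissible truncated problems avoid the walls and have $m_n<0.805$. Otherwise there is a sequence of counterexamples with $K\to\infty$. Regard periodic boxes as periodic configurations on $\mathbb Z^d$, and translate the offending site to the origin. Along a subsequence, $\kappa$, $\Lambda$, $\sigma$ and the Fourier coefficients converge site by site, and the limiting pair is admissible. The functions in a cell are equicontinuous, so the discrete averages converge to integrals. The limit is then a constrained zero of the full system that violates Lemma~\ref{l:3} or Lemma~\ref{l:4}.

This contradiction defines $K_0$. For $K\ge K_0$, Lemma~\ref{l:1} shows that truncated constrained zeros are zeros, and they have $u_n<2.62$. The same compactness argument proves the last assertion of the theorem.

Now put $\mu=(1-s)/s$. Inside the cell, $\mathbf G=0$ is equivalent to
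\[
H_i:=(1-s)(a_i-a_i^0)+s\,\epsilon_i(a_i-a_i^-)(a_i^+-a_i)F_i=0 .
\]
For $s<1$, the matrix $\partial\mathbf H/\partial\mathbf a^0=-(1-s)I$ is invertible. By the parametrized Sard theorem~\cite{CMY}, zero is then a regular value of $(\mathbf a,s)\mapsto\mathbf H$ for almost every $\mathbf a^0$. For $0\le s<1$ there are no zeros on the faces of the cell. At $s=0$ the only zero is $\mathbf a^0$, and it is nondegenerate.

The component through $(\mathbf a^0,0)$ is therefore a smooth curve with exactly one endpoint. It must leave every compact subset of $\mathcal B_\sigma\times[0,1)$, so $s\to1$ along it. Consider any of its limit points. If $a_i$ is interior, then $H_i=0$ gives $F_i=0$ in the limit. Along the curve, $\epsilon_iF_i$ has the sign of $a_i^0-a_i$, which gives the inequalities in \eqref{eq:VI} at the ends of the interval. So the limit point is a constrained zero, and the first part of the proof applies.
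\end{proof}

\section{Conclusion and Future Challenges}

We have shown that the Morse chain has exponentially many exact multibreathers at the parameters where a deflated search~\cite{MV} found 21 families. The hyperplanes $|a_n|=0.3$ separate them according to their anti-continuum codes. Deflating against these hyperplanes gives a search that succeeds with probability one and produces no symmetric duplicates. Its only input is one symbol per site, and the symbols can be enumerated automatically. The estimates are uniform in the size of the lattice, and they depend on its dimension only through $\kappa=2dC$.

Several questions remain open. We have not proved that a cell contains only one solution, or that the cells contain all solutions, and we have not studied stability. For the chain with $0.03<C\le0.05$, codes containing $(s,s,s)$ or $(s,0,s)$ are not covered, and some families of~\cite{MV} may be of this kind. Theorem~\ref{th:2} gives neither a value of $K_0$ nor a bound on the length of the path, so the practical cost of Algorithm~\ref{alg} still has to be measured. Finally, the constants are specific to the Morse potential at $\omega=0.8$. The argument relies mainly on an upper bound for the force and on its concavity, and it would be natural to try it at other frequencies and for other soft asymmetric potentials.

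\end{document}
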